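\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exmp}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Infinite volume limits for the box-ball system]{Infinite volume limits of periodic Gibbs measures for the box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Croydon and Sasada introduced Gibbs measures for the periodic box-ball system (BBS), with one parameter for each conserved quantity, and computed their infinite volume limits for three special families of parameters. We prove that the limit exists for every choice of parameters, and identify it through the unique solution of a renormalised thermodynamic Bethe ansatz equation. Explicit conditions on the soliton weights separate three phases. In the first, the limit is one of the invariant measures of Ferrari and Gabrielli. In the second, it is an ergodic measure of density one half. In the third, a positive fraction of the volume condenses into solitons of diverging size, and the limit is an equal mixture of two ergodic measures with different densities. The proof rests on an equivalence of ensembles that is uniform over all soliton contents. We also decide when the density jumps at the transition, and find the limit of the dynamics in each phase.
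\end{abstract}

\maketitle

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS} is a cellular automaton that models interacting solitons. Its states are sequences $\eta\in\{0,1\}^\Z$, with $\eta_i=1$ signifying a ball at site $i$. In one time step, a carrier sweeps the lattice from left to right, collecting every ball it meets and leaving one at each empty site that it reaches while loaded. To make sense of this for infinitely many balls, we follow \cite{CKSS}. Define the path encoding $S$ by $S_0=0$ and $S_i-S_{i-1}=1-2\eta_i$, and put $M_i:=\sup_{j\le i}S_j$. Provided $M_0<\infty$, we call $i$ a record if $S_i>M_{i-1}$, and the dynamics are given by
\begin{equation}\label{Tdef}
(T\eta)_i=1-\eta_i-\one_{\{i\text{ is a record}\}}.
\end{equation}

Many invariant measures for $T$ are known. These include the i.i.d., Markov and bounded soliton configurations of \cite{CKSS}, and the measures with independent soliton components of \cite{FNRW,FG}. From the viewpoint of statistical mechanics, the natural way to produce such measures is to weight periodic configurations by their conserved quantities, and let the period diverge. This programme was begun by Croydon and Sasada \cite{CS}, and in this article we carry it out for all values of the parameters.

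To describe the model, let $\mathcal X_N$ be the set of $N$-periodic configurations with fewer than $N/2$ balls per period, which we also regard as cyclic words of length $N$. For $x\in\mathcal X_N$, let $f_0(x)$ be the number of balls, $f_1(x)$ the number of strings $10$, and $Hx$ the cyclic word left after deleting all of these strings. Set $f_k(x):=f_1(H^{k-1}x)$. Then $n_k:=f_k-f_{k+1}\ge0$ is the number of solitons of size $k\ge1$, and the soliton content $n=(n_k)_{k\ge1}$ is conserved by $T$ \cite{YYT}. We have $f_0=\sum_kkn_k$. Each of the words $H^kx$ has $r:=N-2f_0\ge1$ more zeros than ones, and the length of $H^kx$ is
\begin{equation}\label{Ldef}
L_k=N-2\sum_{j\ge1}\min\{j,k\}n_j=r+2\sum_{j>k}(j-k)n_j,\qquad k\ge0.
\end{equation}
Given $\beta_k\in\mathbb R\cup\{\infty\}$, $k\ge0$, the Gibbs measure of \cite{CS} assigns to $x\in\mathcal X_N$ a probability proportional to $\exp(-\sum_k\beta_kf_k(x))$. Equivalently, it is the law of the configuration $\eta^N$ given by
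\begin{equation}\label{gibbs}
\PP\left(\eta^N=x\right)=\frac1{Z_N}\prod_{k\ge1}\alpha_k^{n_k(x)},\qquad x\in\mathcal X_N,
\end{equation}
where $\alpha_k=\exp(-k\beta_0-\beta_1-\dots-\beta_k)$ and $0^0=1$. We allow any $\alpha\in[0,\infty)^\N$ in \eqref{gibbs}.

In \cite[Proposition 2.14]{CS}, the limit of $\eta^N$ was found in three cases: $\beta_0>0$ and all other parameters zero; $\beta_0>0$ and $\beta_k=0$ for $k\ge2$; and $\beta_k=0$ for $1\le k\le K$, $\beta_k=\infty$ for $k>K$. In \cite[Proposition 2.15]{CS}, it was further shown that if $\beta_0\le0$ and all other parameters vanish, then the limit is i.i.d.\ with density $\frac12$, whatever the value of $\beta_0$. Similar behaviour was predicted there for other parameters that favour high densities.

Since then, Kuniba, Misguich and Pasquier \cite{KMP} have analysed the same ensembles by the thermodynamic Bethe ansatz (TBA); see also \cite{KLO}. They derive equations for the soliton densities in the presence of a cut-off on soliton sizes, and remove the cut-off explicitly in the Markov case. Working directly on $\Z$, Ferrari and Gabrielli \cite{FG} constructed invariant measures from independent excursions with general soliton weights, under the assumption that excursions have finite mean length. These measures are studied further in \cite{OSS,Suda}, and a continuous version appears in \cite{ABFG}. To our knowledge, the convergence of $\eta^N$ for general weights has remained open.

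We need two pieces of notation to state our answer. First, to every $q\in[0,1)^\N$ we associate in Section \ref{meassec} a stationary ergodic probability measure $\mu_q$ on $\{0,1\}^\Z$. Informally, one starts from the empty configuration, inserts solitons of sizes $K,K-1,\dots,1$ in turn, and lets $K\to\infty$; the numbers of solitons of size $k$ at the admissible places are independent geometric variables with mean $q_k/(1-q_k)$. When $\sum_kkq_k<\infty$, this is the measure of \cite{FG}. We write $\bar\eta:=1-\eta$, and $\bar\mu$ for the image of a measure $\mu$ under this map. Second, we set
\[a:=\limsup_{k\to\infty}\alpha_k^{1/k}\in[0,\infty],\qquad \hat\alpha_k:=\alpha_k(a\vee1)^{-k},\]
so that $\hat\alpha=0$ if $a=\infty$, and consider the equation
\begin{equation}\label{tba}
q_k=\hat\alpha_k\prod_{j\ge1}(1-q_j)^{2\min\{j,k\}},\qquad k\ge1.
\end{equation}
This is the TBA equation of \cite{KMP}, but without a cut-off, and with $\hat\alpha$ in place of $\alpha$.

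\begin{thm}\label{main}
For every $\alpha\in[0,\infty)^\N$, equation \eqref{tba} has exactly one solution $q\in[0,1)^\N$, and this solution is summable. As $N\to\infty$, $\eta^N$ converges in distribution to a configuration $\eta$ with law
\[\mu_q\quad\text{if }a\le1,\qquad\qquad \tfrac12\left(\mu_q+\bar\mu_q\right)\quad\text{if }a>1,\]
and
\begin{equation}\label{free}
\frac1N\log Z_N\to\frac12\log(a\vee1)-\sum_{k\ge1}\log(1-q_k).
\end{equation}
Moreover, exactly one of the following holds.\\
(a) (Dilute phase.) $\sum_kk\alpha_k<\infty$. Then $\eta$ is ergodic, with density less than $\frac12$.\\
(b) (Critical phase.) $\sum_kk\hat\alpha_k=\infty$. Then $\mu_q=\bar\mu_q$, and $\eta$ is ergodic, with density $\frac12$.\\
(c) (Condensed phase.) $a>1$ and $\sum_kk\hat\alpha_k<\infty$. Then $\eta$ has mean density $\frac12$, but is not ergodic: its two components $\mu_q$ and $\bar\mu_q$ have densities less than and greater than $\frac12$, respectively.
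\end{thm}

In terms of the original parameters, we obtain the following picture.

\begin{cor}\label{transition}
Fix $(\beta_k)_{k\ge1}$, and let $B_k:=\beta_1+\dots+\beta_k$ and $\beta_c:=\limsup_k(-B_k/k)$. Regard the law of $\eta$ as a function of $\beta_0\in\mathbb R$.\\
(a) If $\beta_0>\beta_c$, then $\PP(\eta_0=1)<\frac12$.\\
(b) If $\beta_0<\beta_c$, then $\PP(\eta_0=1)=\frac12$, and the law of $\eta$ does not depend on $\beta_0$.\\
(c) If $\beta_c$ is finite, then $\PP(\eta_0=1)$ is continuous at $\beta_c$ if and only if $\sum_kke^{-k\beta_c-B_k}=\infty$. The phase for $\beta_0<\beta_c$ is critical in this case, and condensed otherwise.
\end{cor}

Part (b) confirms the prediction of \cite{CS} for all parameters. Part (c) shows that there is a second kind of high density behaviour, which the i.i.d.\ example does not reveal.

The main tool is a description of the uniform measure on the isolevel set $\Omega_N(n):=\{x\in\mathcal X_N:n(x)=n\}$. Let $\mathcal P$ be the set of pairs $(\sigma,s)$ such that $\sigma=(\sigma_k)_{k\ge0}$ is convex and non-increasing, $\sigma_0=1$, and $|s|\le\sigma_\infty:=\lim_k\sigma_k$. This set is compact in the product topology, and contains $(L/N,r/N)$. In Section \ref{meassec}, we construct a continuous family $(\mu_{\sigma,s})_{(\sigma,s)\in\mathcal P}$ of stationary probability measures, which includes the $\mu_q$.

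\begin{thm}\label{equiv}
For each $\ell\in\N$ there is a constant $C_\ell$ with the following property. For every $N$ and every $n\in\Z_+^\N$ with $2\sum_kkn_k<N$, a uniformly chosen element $\xi$ of $\Omega_N(n)$ satisfies
\[\left|\PP\left(\xi_1\dots\xi_\ell=w\right)-\mu_{L/N,r/N}[w]\right|\le\frac{C_\ell}{N},\qquad\forall w\in\{0,1\}^\ell.\]
\end{thm}

No restriction is placed on the density or on the sizes of the solitons. The result therefore also describes all possible limits when the weights depend on $N$, or are not of product form (see Corollary \ref{mixtures}).

\begin{rem}
Several of our ingredients come from earlier work. Slots and the insertion of solitons are from \cite{FNRW}. The recursion \eqref{shoot} and the law $Q_1$ of Subsection \ref{llnsec} come from \cite{FG}, the action of the contraction $H$ on the measures of \cite{FG} was described in \cite{Suda}, and the counting formula \eqref{count} is known \cite{YYT,KTT}. The three phases are analogous to those of simply generated trees \cite{Janson}. In the dilute phase, convergence can also be deduced from \cite{FG} and the renewal theorem (see Remark \ref{fgrem}), but in the other two phases records have vanishing density. What allows us to treat all phases at once is the observation that a marginal of length $\ell$ is determined by marginals of length $\ell-1$ of the contracted configuration.
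\end{rem}

The article proceeds as follows. Section \ref{meassec} constructs the limiting measures, and Section \ref{equivsec} proves Theorem \ref{equiv}. In Section \ref{limitsec}, we establish a law of large numbers for the soliton content, deduce Theorem \ref{main} and Corollary \ref{transition}, and give examples. Section \ref{dynsec} concerns the dynamics. Throughout, $\N$ and $\Z_+$ are the positive and non-negative integers, $\theta$ is the left shift, and $\delta_0$, $\delta_1$ are the point masses at the two constant configurations. For a stationary measure $\nu$, we write $|\nu|$ for its total mass and $\nu[w]$ for the mass of the cylinder given by a word $w$.

\section{Stationary measures with prescribed soliton densities}\label{meassec}

We begin by inverting the contraction $H$ at the level of measures (Subsection \ref{inssec}). Iterating this operation gives the measures $\mu_{\sigma,s}$ (Subsection \ref{conssec}), among which we then single out the $\mu_q$ (Subsection \ref{ergsec}).

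\subsection{Contraction and insertion}\label{inssec}
Let $\mathcal M$ be the set of finite $\theta$-invariant measures on $\{0,1\}^\Z$, with the weak topology, and call $d(\nu):=\nu[0]-\nu[1]$ the drift of $\nu\in\mathcal M$. We say that $i$ is a slot of a configuration $x$ if $x_i=x_{i-1}$. The slots of a word $w_1\dots w_\ell$ are defined in the same way, among $i=2,\dots,\ell$. Since $H$ shortens each run of equal letters by one, $Hx$ is the cyclic word read off at the slots of $x$. Note that if $w=w'b$ has length at least two, last letter $b$, and no slot, then $w'\bar b$ has a slot, and
\begin{equation}\label{alt}
\nu[w]=\nu[w']-\nu[w'\bar b].
\end{equation}

Two consecutive slots carry different letters precisely when the number of sites between them is odd. Thus, given $y\in\{0,1\}^\Z$ and $\zeta\in\Z_+^\Z$, and setting
\begin{equation}\label{gaps}
t_0:=0,\qquad t_i-t_{i-1}:=1+2\zeta_i+\one_{\{y_i\ne y_{i-1}\}},
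\end{equation}
there is a unique configuration $I(y,\zeta)$ whose slots are the $t_i$, and whose letter at $t_i$ is $y_i$. The map $I$ is a bijection onto the set of configurations with a slot at $0$ and infinitely many slots in both directions. It conjugates $\theta\times\theta$ to the first return map of $\theta$ to this set.

For $\nu\in\mathcal M$ and a stationary probability measure $\gamma$ on $\Z_+^\Z$ with $\int\zeta_0\,d\gamma<\infty$, define $\Phi_\gamma\nu$ by
\[\int F\,d(\Phi_\gamma\nu):=\iint\sum_{j=0}^{t_1-1}F\left(\theta^jI(y,\zeta)\right)\nu(dy)\gamma(d\zeta).\]
This is the usual Kakutani tower. It is the unique element of $\mathcal M$ that is carried by configurations having slots, and whose restriction to $\{0\text{ is a slot}\}$ is the image of $\nu\otimes\gamma$ under $I$. For $p\in[0,1)$, let $\gamma_p$ be the law of i.i.d.\ variables with $\gamma_p(\zeta_0=j)=(1-p)p^j$, and abbreviate $\Phi_p:=\Phi_{\gamma_p}$.

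\begin{lem}\label{philem}
Let $\mu=\Phi_\gamma\nu$ and $m=\int\zeta_0\,d\gamma$.\\
(a) We have $\mu[00]=\nu[0]$, $\mu[11]=\nu[1]$, $d(\mu)=d(\nu)$, and
\[|\mu|=(2+2m)|\nu|-\nu[00]-\nu[11].\]
(b) Let $w$ be a word of length $\ell$ with at least one slot. There are events $A_{w,v}$, which are determined by $(\zeta_i\wedge\ell)_{i=0}^{\ell-1}$ and do not depend on $\nu$ or $\gamma$, such that
\begin{equation}\label{rec}
\mu[w]=\sum_{v\in\{0,1\}^{\ell-1}}\nu[v]\,\gamma(A_{w,v}).
\end{equation}
(c) The map $(p,\nu)\mapsto\Phi_p\nu$ is continuous on $[0,1)\times\mathcal M$.
\end{lem}
\begin{proof}
The first two identities in (a) are immediate, and the third follows because $\mu[01]=\mu[10]$. The fourth is obtained by integrating $t_1$.

For (b), let $i_1<\dots<i_h$ be the slots of $w$, and place $i_1$ at the origin. Then $\mu[w]$ is the $\nu\otimes\gamma$ measure of the event that
\[y_{j-1}=w_{i_j}\quad(1\le j\le h),\qquad t_j-t_{j-1}=i_{j+1}-i_j\quad(1\le j<h),\]
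\[t_0-t_{-1}\ge i_1-1,\qquad t_h-t_{h-1}\ge\ell-i_h+1.\]
These conditions involve $\zeta$ only through $\zeta_j\wedge\ell$ for $0\le j\le h$, and $h\le\ell-1$. They involve $y_0,\dots,y_{h-1}$, together with $y_{-1}$ if $i_1>2$, and $y_h$ if $i_h<\ell$. This is an interval of $h+\one_{\{i_1>2\}}+\one_{\{i_h<\ell\}}\le\ell-1$ coordinates of $y$. Enlarging it to length $\ell-1$ and summing over the word $v$ seen there gives \eqref{rec}.

For (c), $\gamma_p(A_{w,v})$ is a polynomial in $p$. Hence $(\Phi_p\nu)[w]$ is continuous: by (a) for words of length one, by (b) for words with a slot, and by \eqref{alt} and induction for the remaining words.
\end{proof}

\subsection{Construction of the measures}\label{conssec}
Given $(\sigma,s)\in\mathcal P$, let $\rho_k:=\frac12(\sigma_{k-1}-2\sigma_k+\sigma_{k+1})\ge0$, which plays the role of the density of solitons of size $k$. Summing twice, we have in analogy with \eqref{Ldef} that
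\begin{equation}\label{sumtwice}
\sigma_k=1-2\sum_{j\ge1}\min\{j,k\}\rho_j=\sigma_\infty+2\sum_{j>k}(j-k)\rho_j.
\end{equation}
When $\sigma_k>0$, put $q_k:=\rho_k/(\rho_k+\sigma_k)$. A $(\sigma,s)$-hierarchy is a sequence $(\mu_k)_{k\ge0}$ in $\mathcal M$ such that $|\mu_k|=\sigma_k$ and $d(\mu_k)=s$ for all $k\ge0$, and, for all $k\ge1$,
\[\mu_{k-1}=\Phi_{q_k}\mu_k\quad\text{if }\sigma_k>0,\qquad \mu_{k-1}[00]=\mu_{k-1}[11]=0\quad\text{if }\sigma_k=0.\]

\begin{prop}\label{hier}
For each $(\sigma,s)\in\mathcal P$, there is exactly one $(\sigma,s)$-hierarchy. Its first term $\mu_{\sigma,s}:=\mu_0$ is continuous in $(\sigma,s)$, is affine in $s$, and satisfies $\bar\mu_{\sigma,s}=\mu_{\sigma,-s}$.
\end{prop}
\begin{proof}
For uniqueness, we use induction on the length of a word $w$ to determine $\mu_k[w]$ for all $k$ simultaneously. Words of length one are determined by the mass and drift. For a word with a slot, $\mu_{k-1}[w]$ is given by \eqref{rec} if $\sigma_k>0$, and vanishes otherwise. The other words are then determined by \eqref{alt}.

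For existence, suppose first that $\sigma_\infty>0$ and $\rho_k=0$ for $k>K$. Put
\[\mu_k:=\tfrac12(\sigma_\infty+s)\delta_0+\tfrac12(\sigma_\infty-s)\delta_1\quad(k\ge K),\qquad\mu_{k-1}:=\Phi_{q_k}\mu_k\quad(1\le k\le K).\]
By Lemma \ref{philem}(a) and downward induction, $d(\mu_{k-1})=s$ and $|\mu_{k-1}|=2\sigma_k+2\rho_k-\sigma_{k+1}=\sigma_{k-1}$. So this is a hierarchy. Such parameters are dense in $\mathcal P$, as one sees by replacing $\rho_k$ with $(1-K^{-1})\rho_k\one_{\{k\le K\}}$ in the first expression of \eqref{sumtwice}, and keeping $s$ fixed.

Now take a sequence of hierarchies whose parameters converge to $(\sigma,s)$. By compactness, we can pass to a subsequence along which every term converges. The limit is a $(\sigma,s)$-hierarchy. Indeed, if $\sigma_k>0$ we apply Lemma \ref{philem}(c), and if $\sigma_k=0$ we use that $\mu_{k-1}[00]+\mu_{k-1}[11]=|\mu_k|$ in every hierarchy. This proves existence and, with uniqueness, continuity. The last two claims follow from uniqueness, since $\Phi_p$ is linear and commutes with $\nu\mapsto\bar\nu$.
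\end{proof}

\subsection{Geometric parameters and ergodicity}\label{ergsec}
We now start from $q\in[0,1)^\N$. Write $m_k:=q_k/(1-q_k)$ and $q^K:=(q_k\one_{\{k\le K\}})_{k\ge1}$. The relation between $q$ and $\sigma$ in the previous subsection becomes
\begin{equation}\label{diff}
\sigma_0=1,\qquad\sigma_{k-1}-2\sigma_k+\sigma_{k+1}=2m_k\sigma_k,\qquad k\ge1.
\end{equation}

\begin{lem}\label{siglem}
(a) Equation \eqref{diff} has exactly one bounded solution $\sigma(q)$. It is strictly positive, convex and non-increasing.\\
(b) As $K\to\infty$, $\sigma(q^K)\to\sigma(q)$ and $\sigma_\infty(q^K)\to\sigma_\infty(q)$.\\
(c) With $D:=\sum_kkm_k$, we have $\sigma_\infty(q)\le(1+2D)^{-1}$. Moreover, $\sigma_\infty(q)>0$ if and only if $\sum_kkq_k<\infty$.
\end{lem}
\begin{proof}
Let $\Delta$ be the difference of two solutions, with the sign chosen so that $\Delta_1\ge0$. If $\Delta_1=0$, then $\Delta=0$. Otherwise, induction gives $\Delta_{k+1}-\Delta_k\ge\Delta_1$ for all $k$, so $\Delta$ is unbounded. This proves uniqueness. For existence, define by downward recursion
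\begin{equation}\label{edef}
e_k:=1+2\sum_{k<j\le K}(j-k)m_je_j,\qquad k\ge0.
\end{equation}
Then $\sigma(q^K)=e/e_0$ is convex and non-increasing, with values in $[0,1]$. Any subsequential limit as $K\to\infty$ has the same properties and solves \eqref{diff}. Hence $\sigma=\sigma(q)$ exists, and $\sigma(q^K)\to\sigma$. If $\sigma_k=0$, then $\sigma_{k+1}=0$, and \eqref{diff} leads to the contradiction $\sigma_0=0$.

By monotonicity in $k$, $\limsup_K\sigma_\infty(q^K)\le\sigma_\infty$. If $\sigma_\infty>0$, then comparing \eqref{edef} with \eqref{sumtwice}, in which $\rho_j=m_j\sigma_j$, gives $e_k\le\sigma_k/\sigma_\infty$ by downward induction. Thus $\sigma_\infty(q^K)=1/e_0\ge\sigma_\infty$, and (b) follows.

Taking $k=0$ in \eqref{sumtwice} gives $1\ge\sigma_\infty(1+2D)$. If $D<\infty$, the same formula gives $\sigma_k\le\sigma_\infty+\frac12\sigma_k$ for large $k$, and so $\sigma_\infty>0$. Finally, $D<\infty$ is equivalent to $\sum_kkq_k<\infty$.
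\end{proof}

We define
\[\mu_q:=\mu_{\sigma(q),\sigma_\infty(q)}.\]
By the last two results, $\mu_q$ is the limit as $K\to\infty$ of $\Phi_{q_1}\cdots\Phi_{q_K}\delta_0$, normalised to have mass one, and
\begin{equation}\label{dens}
\mu_q[1]=\tfrac12\left(1-\sigma_\infty(q)\right),\qquad\mu_{\sigma(q),0}=\tfrac12\left(\mu_q+\bar\mu_q\right).
\end{equation}
Moreover, $\mu_q=\bar\mu_q$ if and only if $\sigma_\infty(q)=0$.

\begin{prop}\label{erg}
For every $q\in[0,1)^\N$, the measure $\mu_q$ is ergodic under $\theta$, and $\mu_q[0^\ell]>0$ for all $\ell$.
\end{prop}
\begin{proof}
Write $\sigma=\sigma(q)$, and let $(\mu_k)$ be the hierarchy of $\mu_q$. The second claim holds because $\mu_{k-1}[0^{\ell+1}]=(1-q_k)^{\ell-1}\mu_k[0^\ell]$ and $\mu_k[0]\ge\sigma_k/2>0$.

Let $E_0$ be a $\theta$-invariant set with $0<\mu_0(E_0)<1$. Then $I^{-1}(E_0)$ is invariant under $\theta\times\theta$. As $\gamma_{q_1}$ is mixing, this set agrees $\mu_1\otimes\gamma_{q_1}$-almost everywhere with $E_1\times\Z_+^\Z$ for some invariant set $E_1$. Iterating, we obtain invariant sets $E_k$ such that the measures $\mu'_k:=\mu_k(\,\cdot\cap E_k)/\mu_0(E_0)$ satisfy $\mu'_{k-1}=\Phi_{q_k}\mu'_k$. By Lemma \ref{philem}(a), their masses form a bounded solution of \eqref{diff}, and so equal $\sigma$. They also have a common drift $s'$, and necessarily $|s'|\le\sigma_\infty$. Hence $\mu_q(\,\cdot\mid E_0)=\mu_{\sigma,s'}$. In the same way, $\mu_q(\,\cdot\mid E_0^c)=\mu_{\sigma,s''}$ with $|s''|\le\sigma_\infty$. The drift $\sigma_\infty$ of $\mu_q$ is a proper convex combination of $s'$ and $s''$, and so $s'=s''=\sigma_\infty$. The two conditioned measures then coincide, which is impossible.
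\end{proof}

\section{Equivalence of ensembles}\label{equivsec}

In this section, we show that the uniform measures on isolevel sets satisfy the relations that define a hierarchy, with geometric variables replaced by uniform compositions. Theorem \ref{equiv} then follows by repeating the uniqueness argument with error terms.

\subsection{Periodic configurations with fixed soliton content}
Fix $N$ and $n$ as in Theorem \ref{equiv}, and define $r$ and $L_k$ as at \eqref{Ldef}. Let $\Omega^k:=\Omega_{L_k}((n_{k+j})_{j\ge1})$. Let $\mathcal C^k$ be the set of $L_k$-periodic $\zeta\in\Z_+^\Z$ whose sum over a period is $n_k$. Write $\nu_k$ for the uniform measure on $\Omega^k$ with total mass $L_k/N$, and $\kappa_k$ for the uniform probability measure on $\mathcal C^k$.

\begin{lem}\label{bij}
We have $\nu_{k-1}=\Phi_{\kappa_k}\nu_k$ for all $k\ge1$, and
\begin{equation}\label{count}
|\Omega_N(n)|=\frac Nr\prod_{k\ge1}\binom{L_k+n_k-1}{n_k}.
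\end{equation}
\end{lem}
\begin{proof}
We claim that $I$ is a bijection from $\Omega^k\times\mathcal C^k$ onto the set of $x\in\Omega^{k-1}$ with a slot at $0$. It is enough to consider $k=1$. Such an $x$ has $L_1$ slots per period. So $(y,\zeta)=I^{-1}(x)$ is $L_1$-periodic, and $y=Hx\in\Omega^1$. Summing \eqref{gaps} over a period gives
\[2f_1(x)=N-L_1=2\sum_{i=1}^{L_1}\zeta_i+2f_2(x),\]
whence $\zeta\in\mathcal C^1$. Conversely, if $(y,\zeta)\in\Omega^1\times\mathcal C^1$, then $t_{L_1}=L_1+2\sum_{j\ge1}n_j=N$. Thus $x=I(y,\zeta)$ is $N$-periodic, with $Hx=y$ and $f_1(x)=\sum_{j\ge1}n_j$, and so $x\in\Omega^0$. This proves the claim.

By shift invariance, the proportion of elements of $\Omega^{k-1}$ with a slot at $0$ is $L_k/L_{k-1}$. The restriction of $\nu_{k-1}$ to these elements is therefore uniform with mass $L_k/N$, which gives the first assertion. It also follows that $|\Omega^{k-1}|/L_{k-1}=|\mathcal C^k||\Omega^k|/L_k$. For large $k$, we have $L_k=r$ and $|\Omega^k|=1$, and so we obtain \eqref{count}.
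\end{proof}

\subsection{Comparison of local marginals}
We need an elementary estimate of finite de Finetti type, cf.\ \cite{DF}.

\begin{lem}\label{urn}
Let $q_k=n_k/(n_k+L_k)$. If $A$ is determined by $(\zeta_i\wedge\ell)_{i=0}^{\ell-1}$, then $|\kappa_k(A)-\gamma_{q_k}(A)|\le c_\ell/L_k$, where $c_\ell$ depends only on $\ell$.
\end{lem}
\begin{proof}
We drop the subscript $k$, and may assume $L\ge2\ell^2$. By inclusion-exclusion, it suffices to treat $A=\{\zeta_i\ge b_i,\ 0\le i<\ell\}$ with $0\le b_i\le\ell$. Writing $B=\sum_ib_i\le L/2$, we have
\[\gamma_q(A)=q^B,\qquad\kappa(A)=\prod_{j=0}^{B-1}\frac{(n-j)_+}{L+n-1-j}.\]
All the factors lie in $[0,1]$. If $j\le n$, the $j$th factor differs from $q$ by
\[\frac{|n-jL|}{(L+n)(L+n-1-j)}\le\frac{2B}L.\]
If $j>n$, it differs from $q$ by $q\le B/L$. Hence $|\kappa(A)-\gamma_q(A)|\le2B^2/L\le2\ell^4/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
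Let $(\mu_k)$ be the $(L/N,r/N)$-hierarchy, whose parameters $q_k$ are those of Lemma \ref{urn}. Put
\[\varepsilon_\ell:=\sup_{k\ge0}\max_{w\in\{0,1\}^\ell}\left|\nu_k[w]-\mu_k[w]\right|.\]
Since $\nu_k$ and $\mu_k$ both have mass $L_k/N$ and drift $r/N$, we have $\varepsilon_1=0$. If $w$ has length $\ell$ and a slot, then \eqref{rec} and the two preceding lemmas give
\[\left|\nu_{k-1}[w]-\mu_{k-1}[w]\right|\le2^{\ell-1}\varepsilon_{\ell-1}+|\nu_k|\frac{c_\ell}{L_k}=2^{\ell-1}\varepsilon_{\ell-1}+\frac{c_\ell}N.\]
Using \eqref{alt} for the other words, we find that $\varepsilon_\ell\le(2^{\ell-1}+1)\varepsilon_{\ell-1}+c_\ell/N$. Thus $\varepsilon_\ell\le C_\ell/N$ by induction, and $\nu_0$ is the law of $\xi$.
\end{proof}

\begin{cor}\label{mixtures}
Let $\xi^N$ be random elements of $\mathcal X_N$ such that $\PP(\xi^N=x)$ depends only on $N$ and $n(x)$. If $(L(\xi^N)/N,r(\xi^N)/N)$ converges in distribution to a measure $\pi$ on $\mathcal P$, then the law of $\xi^N$ converges to $\int\mu_{\sigma,s}\,d\pi$. The subsequential limits of laws of this kind are exactly these mixtures, with $\pi$ any probability measure on $\mathcal P\cap\{s\ge0\}$.
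\end{cor}
\begin{proof}
For the first claim, condition on the soliton content, and apply Theorem \ref{equiv} and Proposition \ref{hier}. By the compactness of $\mathcal P$, every subsequential limit has the stated form. Conversely, sample $(\sigma,s)$ from $\pi$. Take $\lfloor(N-1)\rho_k\rfloor$ solitons of each size $k$, and one more of size $\lfloor(N-1)(\sigma_\infty-s)/2\rfloor$ if this is positive. By \eqref{sumtwice} and dominated convergence, $r\ge1$ and $(L/N,r/N)\to(\sigma,s)$.
\end{proof}

\section{Infinite volume limits of periodic Gibbs measures}\label{limitsec}

In view of Corollary \ref{mixtures}, it remains to find the limit of $(L/N,r/N)$ under \eqref{gibbs}. We solve \eqref{tba} in Subsection \ref{tbasec}, and use the solution as a change of measure in Subsection \ref{llnsec}. The main results and some examples follow in Subsection \ref{phasesec}.

\subsection{The thermodynamic Bethe ansatz equation}\label{tbasec}
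Note that $\limsup_k\hat\alpha_k^{1/k}\le1$, with equality if $1\le a<\infty$.

\begin{lem}\label{tbalem}
Equation \eqref{tba} has exactly one solution $q\in[0,1)^\N$. It is summable, and satisfies $\limsup_kq_k^{1/k}=\limsup_k\hat\alpha_k^{1/k}$. With $D=\sum_kkm_k$, we also have
\begin{equation}\label{Dbound}
\sum_kkq_k\le\sum_kk\hat\alpha_k\le De^{2D}.
\end{equation}
\end{lem}
\begin{proof}
The equation reads $q_k=\hat\alpha_kv_k^2$, where $v_k:=\prod_{i=0}^{k-1}\prod_{j>i}(1-q_j)$. Any solution is summable, as otherwise every $v_k$ would vanish, forcing $q=0$. It follows that $v_k^{1/k}\to1$. Since $-\log(1-q_j)\le m_j$, we also have $e^{-D}\le v_k\le1$. These facts give all the claims except existence and uniqueness.

For $z\ge0$, define recursively
\begin{equation}\label{shoot}
u_0:=z,\qquad q_k(z):=\hat\alpha_k(u_0\cdots u_{k-1})^2,\qquad u_k:=\frac{u_{k-1}}{1-q_k(z)},
\end{equation}
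with $u_j:=\infty$ for all $j\ge k$ as soon as $q_k(z)\ge1$. Each $u_k$ is a continuous non-decreasing map from $[0,\infty)$ to $[0,\infty]$, and $u_k$ increases with $k$ to a limit $u_\infty$. Solutions of \eqref{tba} correspond exactly to values of $z$ with $u_\infty(z)=1$, the correspondence in both directions being given by $u_i=\prod_{j>i}(1-q_j)$. As $u_\infty(z)/z=\prod_k(1-q_k(z))^{-1}$ is non-decreasing wherever it is finite, there is at most one such $z$.

The set $\{z:u_\infty(z)\le1\}=\bigcap_k\{z:u_k(z)\le1\}$ is closed, contains $0$, and lies in $[0,1]$. Let $z_*$ be its maximum, and suppose that $u_\infty(z_*)<b<c<1$. Choose $K$ with $\sum_{k>K}\hat\alpha_kc^{2k}<1-b/c$, and then $z>z_*$ with $u_K(z)<b$. If $k>K$ and $u_j(z)\le c$ for all $j<k$, then $q_j(z)\le\hat\alpha_jc^{2j}$ for all $j\le k$. Consequently,
\[u_k(z)\le\frac{b}{1-\sum_{j>K}\hat\alpha_jc^{2j}}\le c.\]
By induction $u_\infty(z)\le c$, contradicting the choice of $z_*$. Hence $u_\infty(z_*)=1$.
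\end{proof}

\subsection{A law of large numbers for the soliton content}\label{llnsec}
From now on, $q$ is the solution of \eqref{tba}, and $\sigma=\sigma(q)$. For $r\in\N$ and finitely supported $n\in\Z_+^\N$, define $L_k$ by the second expression in \eqref{Ldef}, and put
\[Q_r(n):=\prod_{k\ge1}\binom{L_k+n_k-1}{n_k}q_k^{n_k}(1-q_k)^{L_k}.\]

\begin{lem}\label{Qlem}
Each $Q_r$ is a probability measure. Under it, given $(n_j)_{j>k}$, the variable $n_k$ is distributed as a sum of $L_k$ independent geometric variables with mean $m_k$. The law of $L_0$ under $Q_r$ is that of $\tau_1+\dots+\tau_r$, where the $\tau_i$ are i.i.d.\ and $\N$-valued, with $\PP(\tau_1=1)>0$ and $\EE\tau_1\le1/\sigma_\infty$.
\end{lem}
\begin{proof}
Let $Q_r^K$ be defined using $q^K$ in place of $q$. This is the law obtained by sampling $n_K,\dots,n_1$ in turn from the stated conditional distributions. Since $L_k$ is additive in $(r,n)$, we have $Q_{r+r'}^K=Q_r^K*Q_{r'}^K$. Under $Q_1^K$, the means of the $L_k$ satisfy \eqref{edef}, and so $L_0$ has mean $1/\sigma_\infty(q^K)$.

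For $n$ supported in $\{1,\dots,K\}$, we have $Q_r(n)=Q_r^K(n)\prod_{k>K}(1-q_k)^r$, and the last product tends to one as $K\to\infty$. Hence $Q_r$ is a probability measure, and $Q_r^K\to Q_r$ in total variation. The conditional laws and the convolution property pass to the limit. The bound on the mean follows from Fatou's lemma and Lemma \ref{siglem}(b). Lastly, $\PP(\tau_1=1)=\prod_k(1-q_k)>0$.
\end{proof}

\begin{prop}\label{lln}
The limit \eqref{free} holds, and $(L(\eta^N)/N,r(\eta^N)/N)\to(\sigma,s)$ in probability, where $s=\sigma_\infty$ if $a\le1$, and $s=0$ if $a>1$.
\end{prop}
\begin{proof}
Suppose first that $a<\infty$, and write $u:=(a\vee1)^{-1/2}$ and $z:=\prod_k(1-q_k)$. For a soliton content $n$ with $L_0=N$, equations \eqref{tba} and \eqref{Ldef} give
\[\prod_kq_k^{n_k}(1-q_k)^{L_k}=z^N\prod_k\hat\alpha_k^{n_k}=z^Nu^{N-r}\prod_k\alpha_k^{n_k}.\]
Together with \eqref{count}, this shows that
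\begin{equation}\label{tilt}
\PP\left(n(\eta^N)=n\right)=\frac1{Y_N}\frac Nru^rQ_r(n),\qquad Y_N:=(uz)^NZ_N=\sum_{r=1}^N\frac Nru^rQ_r(L_0=N).
\end{equation}

We claim that $Y_N=e^{o(N)}$, which is \eqref{free}. Set $U_0:=1$ and
\[U_N:=\sum_{r\ge1}u^r\,\PP(\tau_1+\dots+\tau_r=N)\in(0,1].\]
Then $U_N\le Y_N\le N$ and $U_{N+N'}\ge U_NU_{N'}$. By Fekete's lemma, $U_N^{1/N}\to\lambda:=\sup_NU_N^{1/N}\le1$. Suppose that $\lambda<1$. If $a\le1$, then $U_N\le\lambda^N$ contradicts $\sum_NU_N=\infty$. If $a>1$, we note that $u\,\PP(\tau_1=N)\le U_N\le\lambda^N$, and so, for some constant $C$,
\[q_k\le Q_1(n_k\ge1)\le\PP(\tau_1>2k)\le C\lambda^{2k}.\]
This contradicts $\limsup_kq_k^{1/k}=1$. Thus $\lambda=1$, and the claim is proved.

Fix $k$ and $\varepsilon>0$. By Lemma \ref{Qlem} and Chernoff's bound, there is a $c>0$ such that, for all $r$ and $N$,
\[Q_r\left(|n_k-m_kL_k|>\varepsilon N,\ L_k\le N\right)\le2e^{-cN}.\]
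By \eqref{tilt}, the probability that $\eta^N$ satisfies $|n_k-m_kL_k|>\varepsilon N$ is therefore at most $2N^2e^{-cN}/Y_N$, which tends to zero. Since $2n_k=L_{k-1}-2L_k+L_{k+1}$, any subsequential limit in distribution of $L/N$ is almost surely a bounded solution of \eqref{diff}. Hence $L/N\to\sigma$ in probability, by Lemma \ref{siglem}(a).

We turn to $r/N$. As $r\le L_k$ for every $k$, we know that $\PP(r/N>\sigma_\infty+\varepsilon)\to0$. This settles the case $\sigma_\infty=0$. If $a>1$, then $u<1$, and $\PP(r>\varepsilon N)\le N^2u^{\varepsilon N}/Y_N\to0$. In the remaining case, $u=1$ and $\EE\tau_1\le1/\sigma_\infty<\infty$. The renewal theorem \cite[Chapter XIII]{Feller} then gives $U_N\to1/\EE\tau_1$. By exchangeability and dominated convergence,
\[Y_N=\sum_{r\ge1}\EE\left(\tau_1\one_{\{\tau_1+\dots+\tau_r=N\}}\right)=\sum_{j=1}^Nj\,\PP(\tau_1=j)\,U_{N-j}\to1.\]
It follows from \eqref{tilt} that $\EE(r/N)=U_N/Y_N\to1/\EE\tau_1\ge\sigma_\infty$. Combined with the upper bound, this yields $r/N\to\sigma_\infty$ in probability.

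Finally, suppose that $a=\infty$, so that $q=0$ and $\sigma\equiv1$. For each $j$, we have $Z_N\ge\alpha_j^{\lfloor(N-1)/(2j)\rfloor}$, and so both sides of \eqref{free} are infinite in the limit. Fix $k$ and $\varepsilon>0$, and choose $j>k$ with $\alpha_j^{\varepsilon/(2j)}\ge4(\alpha_k\vee1)$. Let $x$ be a configuration of positive weight with $r+2kn_k\ge\varepsilon N$. Alter its soliton content by removing all the solitons of size $k$, and adding
\[\left\lfloor\frac{r+2kn_k-1}{2j}\right\rfloor\ge\frac{\varepsilon N}{2j}-1\]
solitons of size $j$. By \eqref{count}, the new content is that of some element of $\mathcal X_N$, and the weight of this element is at least $4^N/\alpha_j$ times that of $x$. Hence $\PP(\eta^N=x)\le\alpha_j4^{-N}$. Summing over $x$ gives $\PP(r+2kn_k\ge\varepsilon N)\le\alpha_j2^{-N}$. So $r/N\to0$ and $n_k/N\to0$ in probability, for every $k$. Any subsequential limit of $L/N$ is then bounded and linear, and so equals $\sigma$.
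\end{proof}

\subsection{The three phases}\label{phasesec}
We can now assemble the main results.

\begin{proof}[Proof of Theorem \ref{main}]
The claims about \eqref{tba} are in Lemma \ref{tbalem}, and \eqref{free} is in Proposition \ref{lln}. By that proposition and Corollary \ref{mixtures}, the law of $\eta^N$ converges to $\mu_{\sigma,s}$. By \eqref{dens}, this is the stated measure. Next, Lemma \ref{siglem}(c) and \eqref{Dbound} show that $\sigma_\infty>0$ if and only if $\sum_kk\hat\alpha_k<\infty$. The condition $\sum_kk\alpha_k<\infty$ is equivalent to $a\le1$ and $\sum_kk\hat\alpha_k<\infty$, so exactly one of the three cases occurs. Their descriptions follow from \eqref{dens} and Proposition \ref{erg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{transition}]
Here $a=e^{\beta_c-\beta_0}$. If $\beta_0>\beta_c$, then $a<1$, and the phase is dilute. If $\beta_0<\beta_c$, then $a>1$, and $\hat\alpha$ does not depend on $\beta_0$; for finite $\beta_c$, it is given by $\hat\alpha_k=e^{-k\beta_c-B_k}$. This gives (a), (b), and the last claim of (c). If the series in (c) converges, then $\beta_0=\beta_c$ lies in the dilute phase, and so the density jumps there. If it diverges, then the density at $\beta_c$ is $\frac12$, and $\sum_kk\alpha_k\to\infty$ as $\beta_0\downarrow\beta_c$. By \eqref{Dbound}, $D\to\infty$, and so $\sigma_\infty\to0$ by Lemma \ref{siglem}(c).
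\end{proof}

\begin{rem}
By Proposition \ref{lln}, $n_k/N\to\rho_k=m_k\sigma_k$ for each $k$, and $2\sum_kk\rho_k=1-\sigma_\infty$. On the other hand, the fraction of sites that belong to solitons is $2\sum_kkn_k/N$, which converges to $1-s$. The two limits differ precisely in the condensed phase, where a fraction $\sigma_\infty>0$ of the volume is taken up by solitons of diverging size.
\end{rem}

\begin{rem}\label{fgrem}
Every summable $q\in[0,1)^\N$ arises in Theorem \ref{main}: take $\alpha_k=q_k/v_k^2$, with $v_k$ as in the proof of Lemma \ref{tbalem}. In the dilute phase, the limit has a second description, which we do not use. Records cut a periodic configuration into excursions, $H$ acts on each of these separately, and so the weight in \eqref{gibbs} factorises over them. The renewal theorem then identifies the limit as the stationary concatenation of independent excursions with soliton weights $\alpha_kz^{2k}$. This is the measure of \cite{FG}.
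\end{rem}

\begin{exmp}[Periodic Markov configuration at high density]
Let $\beta_1\in\mathbb R$, and $\beta_k=0$ for $k\ge2$, so that $\beta_c=0$. Take $\beta_0\le0$, a range treated in \cite{CS} only for $\beta_1=0$. With $c:=e^{\beta_1/2}$, we have $\hat\alpha_k=c^{-2}$, so the phase is critical. The solution of \eqref{tba} is $q_k=(k+c)^{-2}$, for which $v_k=c/(k+c)$. Let $\lambda_t$ be the law of the stationary Markov chain on $\{0,1\}$ that changes state with probability $t$. Splitting the geometric gaps between its slots according to parity shows that $\lambda_t=(1-t)\Phi_{t^2}\lambda_{t/(1+t)}$. It follows that the hierarchy of $\mu_q$ is $\mu_k=\frac c{k+c}\lambda_{1/(k+1+c)}$. The limit of $\eta^N$ is therefore $\lambda_{1/(1+c)}$, for every $\beta_0\le0$.
\end{exmp}

\begin{exmp}[A discontinuous transition]
Let $\beta_1=0$, and $\beta_k=\chi\log(k/(k-1))$ for $k\ge2$, where $\chi\in\mathbb R$. Then $\alpha_k=e^{-k\beta_0}k^{-\chi}$ and $\beta_c=0$. If $\chi\le2$, the density is continuous at $\beta_0=0$, and the phase is critical for all $\beta_0\le0$. If $\chi>2$, the density jumps at $\beta_0=0$, and the phase is condensed for all $\beta_0<0$. The extreme case of condensation is $a=\infty$, for which the limit is always $\frac12(\delta_0+\delta_1)$.
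\end{exmp}

\section{Dynamics in the infinite volume limit}\label{dynsec}

We finish by describing the sense in which the limits are invariant. Alongside $T$, we consider the dynamics $T_c$ of a carrier with finite capacity $c\in\N$, given by
\[W_i=\min\{c,\max\{0,W_{i-1}+2\eta_i-1\}\},\qquad(T_c\eta)_i=\eta_i+W_{i-1}-W_i.\]
The load after $c$ consecutive equal letters does not depend on the load before them. So $T_c\eta$ is well-defined whenever such strings occur arbitrarily far to the left. By Proposition \ref{erg}, this is almost surely the case for the limit in Theorem \ref{main}. On $\mathcal X_N$, one defines $T_c$ using the unique $N$-periodic solution $W$. We use the known fact that $T$ and $T_c$ map each set $\Omega_N(n)$ bijectively to itself (see \cite{YYT,KTT}, and the review \cite{IKT}). In particular, both preserve the law of $\eta^N$.

\begin{prop}
Let $\eta$ be the limit in Theorem \ref{main}.\\
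(a) In the dilute phase, $T\eta\overset d=\eta$, and $(T^t\eta^N)_{t\ge0}\overset d\to(T^t\eta)_{t\ge0}$.\\
(b) In the other two phases, $(T^t\eta^N)_{t\ge0}\overset d\to(\eta,\bar\eta,\eta,\bar\eta,\dots)$. The probability that $M_0=\infty$ for $\eta$ is $1$ in the critical phase, and $\frac12$ in the condensed phase.\\
(c) In every phase, and for every $c\in\N$, $T_c\eta\overset d=\eta$, and $(T_c^t\eta^N)_{t\ge0}\overset d\to(T_c^t\eta)_{t\ge0}$.
\end{prop}
\begin{proof}
Call a $\{0,1\}$-valued function $F$ nearly local if, for every $\varepsilon>0$, there is a function $G$ of finitely many coordinates such that
\[\PP\left(F(\eta)\ne G(\eta)\right)\le\varepsilon,\qquad\limsup_{N\to\infty}\PP\left(F(\eta^N)\ne G(\eta^N)\right)\le\varepsilon.\]
Let $V$ be $T$ or $T_c$, and suppose that the coordinates of $V$ are nearly local. Then $(\eta^N,V\eta^N)\overset d\to(\eta,V\eta)$, and so $V\eta\overset d=\eta$. Since $V$ now preserves all the laws involved, $F\circ V$ is nearly local whenever $F$ is. By induction, the coordinates of every $V^t$ are nearly local, which gives the joint convergence.

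Part (c) follows. Indeed, $(T_c\eta)_0$ is determined by $\eta_{-j},\dots,\eta_0$ whenever $\eta_{-j}\dots\eta_{-1}$ contains $c$ consecutive equal letters. This is a local event, whose probability tends to one as $j\to\infty$.

For the other parts, let $R$ be the indicator that $0$ is a record. An element of $\mathcal X_N$ has $r$ records per period, and so $\EE R(\eta^N)=\EE(r/N)\to s$. In the dilute phase, the ergodic theorem gives $S_i/i\to s>0$ as $|i|\to\infty$. Hence $M_0<\infty$ and $M_i/i\to s$ as $i\to\infty$, so that $\EE R(\eta)=s$. The local functions $R_j:=\one_{\{S_0>S_i\text{ for }-j\le i<0\}}$ decrease to $R$, and so
\[\lim_{N\to\infty}\PP\left(R_j(\eta^N)\ne R(\eta^N)\right)=\EE R_j(\eta)-s=\PP\left(R_j(\eta)\ne R(\eta)\right).\]
The right-hand side tends to zero as $j\to\infty$. Thus $R$ is nearly local, and (a) follows from \eqref{Tdef}.

In the other two phases, $s=0$. By \eqref{Tdef} and invariance,
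\[\PP\left((T^{t+1}\eta^N)_i\ne1-(T^t\eta^N)_i\right)=\EE(r/N)\to0,\]
which gives the convergence in (b). In the condensed phase, $M_0$ is finite under $\mu_q$ and infinite under $\bar\mu_q$, by the ergodic theorem. In the critical phase, the shift-invariant event $\{M_0<\infty\}$ has probability zero or one. Were it one, then $\mu_q=\bar\mu_q$ would imply that $(S_i)_{i\le0}$ is almost surely bounded. This is impossible, since Proposition \ref{erg} provides arbitrarily long runs of zeros to the left of the origin.
\end{proof}

\end{document}
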